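\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath, amsfonts, amsthm, enumitem, fullpage, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sph}{\widehat{\mathbb{C}}}
\newcommand{\strip}{\mathbb{S}}
\newcommand{\gfn}{\mathbf{g}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the strong asymptotics for\\ random matrices with equispaced external source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

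\begin{abstract}
Claeys and Wang obtained strong asymptotics for the multiple orthogonal polynomials of types I and II attached to a Hermitian matrix model with equispaced external source and one-cut regular external field. We give a short proof of their theorem, with the same error terms. We regard the correction factors in the outer, bulk and edge formulas as functions on four open sets which cover a sphere. These functions nearly agree on overlaps. A partition of unity therefore glues them into an almost holomorphic function, which has to be almost constant. Both types of polynomials are treated at once, and no Riemann-Hilbert problem has to be solved.
\end{abstract}

\section{Introduction}

Let $V$ be real analytic on $\R$, with
\begin{equation}\label{growth}
\lim_{x\to\pm\infty}\frac{V(x)}{|x|+1}=+\infty .
\end{equation}
The matrix model with equispaced external source is the probability measure on $n\times n$ Hermitian matrices $M$ whose density is proportional to $e^{-n\Tr[V(M)-AM]}$, where $A=\diag(0,\frac1n,\dotsc,\frac{n-1}{n})$. Its eigenvalue correlations are expressed through the monic polynomials $p^{(n)}_j$, $q^{(n)}_j$ of degree $j$ such that
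\begin{equation}\label{biorth}
\int_\R p^{(n)}_j(x)\,q^{(n)}_l(e^x)\,e^{-nV(x)}dx=h^{(n)}_j\delta_{jl}.
\end{equation}
These polynomials exist and are unique and real, since by Andr\'eief's identity
\[
\det\Big(\int_\R x^je^{lx}e^{-nV(x)}dx\Big)_{j,l=0}^{m-1}=\frac1{m!}\int_{\R^m}\prod_{j<l}(x_l-x_j)(e^{x_l}-e^{x_j})\prod_{j=1}^m e^{-nV(x_j)}dx_j>0 .
\]
One calls $p^{(n)}_j(z)$ and $q^{(n)}_j(e^z)$ the multiple orthogonal polynomials of type II and of type I.

\medskip

Models with external source go back to \cite{BH,ZJ}, and Bleher and Kuijlaars \cite{BK} identified $p_n^{(n)}$ with the average characteristic polynomial. The large $n$ asymptotics of $p^{(n)}_{n+k}$, $q^{(n)}_{n+k}$ and $h^{(n)}_{n+k}$ are the main result of Claeys and Wang \cite[Theorem 2]{CW}, and they underlie the universality results of \cite{CW2}. The proof in \cite{CW} extends the steepest descent analysis of \cite{DKMVZ} to two vector-valued Riemann-Hilbert (RH) problems, one for each type. Each is carried by a chain of transformations to a scalar problem with non-local jumps, which is then solved by inverting a singular integral operator. That scheme has since been adapted to other biorthogonal ensembles \cite{WZ,Ch,WY,W}, and we know of no other proof of the theorem. Our purpose is to give a simpler one. We first recall the notation of \cite{CW}.

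\medskip

The field $V$ is called \emph{one-cut regular} if there are a probability measure $d\mu=\psi(x)dx$ on an interval $[a,b]$ and a constant $\ell$ such that
\begin{enumerate}[label=(\roman*)]
\item $\psi$ is positive on $(a,b)$, and $\psi(x)/\sqrt{(x-a)(b-x)}$ has non-zero limits at $a$ and $b$,
\item $\int\log|x-r|\,d\mu(r)+\int\log|e^x-e^r|\,d\mu(r)-V(x)-\ell$ is zero for $x\in[a,b]$ and negative for $x\in\R\setminus[a,b]$.
\end{enumerate}
As usual, the pointwise conditions (i) refer to a continuous density. The measure $\mu$ is the equilibrium measure of the model. With principal logarithms, we put
\[
\gfn(z)=\int\log(z-r)\,d\mu(r),\qquad \tilde\gfn(z)=\int\log(e^z-e^r)\,d\mu(r),\qquad \phi=\gfn+\tilde\gfn-V-\ell ,
\]
where $\tilde\gfn$ is considered in the strip $\strip=\{|\Im z|<\pi\}$. Throughout, $c$ denotes one of the two endpoints, and
\[
\eps=-1\quad\text{if }c=a,\qquad \eps=1\quad\text{if }c=b .
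\]
By Lemma \ref{lem:phi} below, there is a conformal map $f_c$ near $c$, real on $\R$, such that $f_c(c)=0$, $\eps f_c'(c)>0$ and
\begin{equation}\label{deff}
\phi(z)=-\tfrac43f_c(z)^{3/2}+(1-\eps)\pi i\qquad\text{for $z\in\C^+$ near $c$.}
\end{equation}
Powers of $f_c$ are always principal.

Next, let
\[
\J(s)=c_1s+c_0-\log\frac{s-\frac12}{s+\frac12},\qquad s_b=-s_a=\sqrt{\frac14+\frac1{c_1}},
\]
where $c_0=\frac{a+b}2$, and $c_1>0$ is fixed by $\J(s_b)=b$. This determines $c_1$, because $\J(s_b)-c_0$ increases from $0$ to $\infty$ with $c_1$. As $\J-c_0$ is odd, $\J(s_a)=a$. The next proposition is from \cite{CW}, and we prove it in the Appendix. We write $\sph=\C\cup\{\infty\}$.

\begin{prop}\label{prop:J}
There is an analytic arc $\gamma_1$ in $\C^+$ from $s_a$ to $s_b$ which, together with its mirror image $\gamma_2$, bounds a domain $D\supset[-\frac12,\frac12]$ with the following properties.
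\begin{enumerate}[label=(\alph*)]
\item $\J$ maps each of $\gamma_1,\gamma_2$ homeomorphically onto $[a,b]$. Its only critical points are $s_a$ and $s_b$, and they are simple.
\item $\J$ maps $\sph\setminus\overline D$ conformally onto $\sph\setminus[a,b]$, and $\Im\J(s)$ has the sign of $\Im s$ there.
\item $e^{\J}$ maps $D$ conformally onto $\sph\setminus[e^a,e^b]$, with $\frac12\mapsto\infty$. Moreover $\J$ maps $D\setminus[-\frac12,\frac12]$ onto $\strip\setminus[a,b]$, and $\Im \J(s)$ has the sign of $-\Im s$ there.
\end{enumerate}
\end{prop}

Let $\I_1$ and $\I_2$ be the inverses of $\J$ with values outside and inside $D$ respectively, and let
\begin{equation}\label{defG}
G_k(s)=c_1^k\frac{(s+\frac12)(s-\frac12)^k}{\sqrt{s^2-s_b^2}},\qquad
\hat G_k(s)=i\,\frac{e^{k(\frac{c_1}2+c_0)}}{\sqrt{c_1}}\,\frac{(s-\frac12)^{-k}}{\sqrt{s^2-s_b^2}} .
\end{equation}
The root behaves like $s$ at infinity. It is cut along $\gamma_1$ in $G_k$, and along $\gamma_2$ in $\hat G_k$. To state the results for both types together, we use the following dictionary.
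\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
 & y(z) & \gfn_1 & \gfn_2 & F_1(z) & F_2(z) & \omega_c\\ \hline
\text{type II} & p^{(n)}_{n+k}(z) & \gfn & \tilde\gfn & G_k(\I_1(z)) & G_k(\I_2(z)) & c_1^{k-\frac12}(s_b-\frac\eps2)^{k-1}\\
\text{type I} & q^{(n)}_{n+k}(e^z) & \tilde\gfn & \gfn & \hat G_k(\I_2(z)) & \hat G_k(\I_1(z)) & e^{k(\frac{c_1}2+c_0)}(s_b-\frac\eps2)^{-k}
\end{array}
\end{equation}
We also set
\[
E=e^{\frac n2(\gfn_1-\gfn_2+V+\ell)},\qquad \kappa=c_1^{k+\frac12}e^{k(\frac{c_1}2+c_0)} .
\]

Since $y$ is real on $\R$, we only describe it in the closed upper half plane, and functions on $\R$ are understood as limits from above. Let $C_\delta$ and $D_\delta$ be the half discs of radius $\delta$ around $a$ and $b$. Let $B_\delta$ be the part of the rectangle $a\le\Re z\le b$, $0\le\Im z\le\delta/2$ outside them, and let $A_\delta$ be the rest of the half plane. All four regions are taken with their boundaries.

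\begin{thm}[Claeys and Wang]\label{thm}
Let $V$ be one-cut regular, let $k\in\mathbb Z$ be fixed, and let $\delta>0$ be small enough. For both rows of \eqref{table}, the following hold uniformly as $n\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item In $A_\delta$, with $\Im z<\pi$ for type I,
\[
y(z)=(1+\bigO(n^{-1}))F_1(z)e^{n\gfn_1(z)} .
\]
\item In $B_\delta$,
\[
y(z)=(1+\bigO(n^{-1}))F_1(z)e^{n\gfn_1(z)}+(1+\bigO(n^{-1}))F_2(z)e^{n(V(z)-\gfn_2(z)+\ell)} .
\]
In particular, for real $x\in B_\delta$,
\[
y(x)=2|F_1(x)|e^{n\Re\gfn_1(x)}\Big[\cos\big(n\pi\mu([x,b])+\arg F_1(x)\big)+\bigO(n^{-1})\Big].
\]
\item In $C_\delta$ (with $c=a$) and in $D_\delta$ (with $c=b$),
\begin{multline}\label{edge}
y=\eps^n\sqrt\pi\,E\,\Big[(\rho_1F_1-\eps i\rho_2F_2)\,n^{\frac16}f_c^{\frac14}\Ai(n^{\frac23}f_c)\\
-(\rho_1F_1+\eps i\rho_2F_2)\,n^{-\frac16}f_c^{-\frac14}\Ai'(n^{\frac23}f_c)\Big],
\end{multline}
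where $\rho_1(z),\rho_2(z)=1+\bigO(n^{-1})$. If $z=c+f_c'(c)^{-1}n^{-2/3}\zeta$ with $\zeta$ bounded, then
\begin{equation}\label{scaling}
\frac{y(z)}{E(z)}=\eps^{n+k}\sqrt{2\pi}\,s_b^{-\frac14}\,\omega_c\,|f_c'(c)|^{\frac14}\,n^{\frac16}\big(\Ai(\zeta)+\bigO(n^{-\frac13})\big).
\end{equation}
\item $h^{(n)}_{n+k}=2\pi\kappa\, e^{n\ell}(1+\bigO(n^{-1}))$.
\end{enumerate}
\end{thm}

\begin{rmk}
This is all of \cite[Theorem 2]{CW}, with the two edges merged into one item and two misprints at the left edge corrected. In the arXiv text of \cite{CW}, the formulas for $C_\delta$ lack the factor $(-1)^n$, and the signs in front of $i$ are those of $D_\delta$. The factor is needed because $y$ has the sign $(-1)^{n+k}$ to the left of $a$, and it is present where the result is quoted in \cite{CW2}. With the other signs in front of $i$, the coefficient of $\Ai$ would vanish to leading order at $a$, contrary to \eqref{scaling}.
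\end{rmk}

\subsubsection*{Outline}

Section \ref{sec:prelim} collects elementary facts about $\phi$ and $\J$, in a form which is the same for both types. In Section \ref{sec:analysis} we define four functions $R_\infty,R_0,R_a,R_b$, which turn the formulas of Theorem \ref{thm} into identities, and we show that they are $1+\bigO(n^{-1})$. The theorem is read off in Section \ref{sec:proof}. The Appendix contains the proofs of Proposition \ref{prop:J} and Lemma \ref{lem:phi}. We use no result of \cite{CW}, and the only asymptotic formula that we quote is the one for the Airy function.

\medskip

The simplification comes from the fact that the polynomials are known to exist, so that an a priori estimate is enough. Such an estimate can be made with overlapping open sets and one application of the Cauchy-Pompeiu formula. We thus need no lens or other jump contour, no uniqueness theorem for an RH problem, no singular integral operator, and no second analysis for type I.

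Several ingredients are borrowed. The map $\J$, the functions $G_k$ and $\hat G_k$, the modified Cauchy transform, and the idea of merging two functions into one on the $s$-plane are due to Claeys and Wang. Our $R_0$ and $R_a,R_b$ play the roles of the lens and Airy transformations of \cite{DKMVZ,CW}. Gluing by a partition of unity is the classical treatment of the first Cousin problem \cite[Section 1.4]{Ho}. For orthogonal polynomials, $\dbar$ methods were developed by McLaughlin and Miller \cite{MM} for non-analytic weights, and by Hedenmalm \cite{He} for planar weights. A priori bounds were used, in a different way, by Piorkowski \cite{Pi}.

\section{The function $\phi$ and the transformation $\J$}\label{sec:prelim}

\subsection{The function $\phi$}

For $x\in\R$, the boundary values of $\gfn$ and $\tilde\gfn$ both have imaginary part $\pm\pi\mu([x,\infty))$. Hence $\gfn-\tilde\gfn$ is holomorphic in $\strip$. It follows that $E$ is holomorphic and zero-free near $\R$, and real on $\R$. By (ii),
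\begin{equation}\label{phibv}
\phi(x\pm i0)=\pm2\pi i\,\mu([x,b]),\qquad x\in[a,b].
\end{equation}
We cover $[a,b]$ by the discs $U_a,U_b$ of radius $\eta$ around $a,b$ and by the set
\[
U_0=\{z:\ |\Im z|<\min(\eta,\ \Re z-a,\ b-\Re z)\}.
\]
We fix $\eta$ so small that the discs are disjoint, that $U=U_a\cup U_0\cup U_b$ lies in $\strip$ and in the domain of $V$, and that the following lemma holds.

\begin{lem}\label{lem:phi}
\begin{enumerate}[label=(\alph*)]
\item There is a conformal map $f_c$ on $U_c$, real on $\R$, with $f_c(c)=0$ and $\eps f'_c(c)>0$, which satisfies \eqref{deff} in $U_c\cap\C^+$.
\item $\Re\phi>0$ in $U_0\setminus\R$.
\item If $L\subset\R$ is closed and disjoint from $[a,b]$, then $\Re\phi(x)\le-\lambda(1+|x|)$ on $L$ for some $\lambda>0$.
\end{enumerate}
\end{lem}

\subsection{A common setting for both types}

Write $m=n+k$ and $h=h^{(n)}_{m}$. We introduce two functions $u,v$ of $z$ and a coordinate $t$ on the $s$-sphere:
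\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 & u(z) & v(z) & t & t_1(z) & t_2(z)\\ \hline
\text{type II} & z & e^z & s-\frac12 & \I_1(z)-\frac12 & \I_2(z)-\frac12\\
\text{type I} & e^z & z & (s-\frac12)^{-1} & (\I_2(z)-\frac12)^{-1} & (\I_1(z)-\frac12)^{-1}
\end{array}
\]
Let $\Gamma$, $t_a$, $t_b$ be the images of $\partial D$, $s_a$, $s_b$ in the $t$-plane. The following properties hold for both types.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $y$ is a real monic polynomial of degree $m$ in $u$. The integral $\int_\R y\,v^je^{-nV}dx$ is $0$ for $0\le j<m$, and is $h$ for $j=m$.
\item\label{P2} As a function of $u$, $t_1$ maps $\sph\setminus u([a,b])$ conformally onto the exterior of $\Gamma$, with $\infty\mapsto\infty$. As a function of $v$, $t_2$ maps $\sph\setminus v([a,b])$ conformally onto the interior of $\Gamma$, with $\infty\mapsto0$. Both commute with complex conjugation, and $t_2(x+i0)=\overline{t_1(x+i0)}$ for $x\in(a,b)$.
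\item\label{P3} As functions of $u$, $e^{n\gfn_1}$ and $F_1$ are holomorphic and zero-free in $\C\setminus u([a,b])$. The same is true of $e^{n\gfn_2}$ and $F_2/v'$ as functions of $v$ in $\C\setminus v([a,b])$. At infinity,
\[
e^{n\gfn_1}\sim u^n,\qquad F_1\sim u^k,\qquad e^{n\gfn_2}\sim v^n,\qquad F_2/v'\sim i\kappa\, v^{-k-1}.
\]
\item\label{P4} $F_1(\bar z)=\overline{F_1(z)}$ and $F_2(\bar z)=-\overline{F_2(z)}$. For $x\in(a,b)$, $F_2(x+i0)=\overline{F_1(x+i0)}$.
\item\label{P5} There is a rational function $Q$ such that $F_j^2=Q(t_j)$ for $j=1,2$. It has simple poles at $t_a,t_b$ and no other zero or pole on $\Gamma$. At the real points of $U_c\setminus[a,b]$, both $F_1$ and $-\eps iF_2$ are real with the sign $\eps^k$.
\end{enumerate}

Here \ref{P1} is \eqref{biorth}, and \ref{P2} is Proposition \ref{prop:J}. The other properties are read off from \eqref{defG}, with the help of three observations. The root $\sqrt{s^2-s_b^2}$ equals $s\sqrt{1-s_b^2/s^2}$ outside $D$, while inside $D$ it equals $-i\sqrt{s_b^2-s^2}$ in $G_k$ and $+i\sqrt{s_b^2-s^2}$ in $\hat G_k$, with principal roots. The function $G_k$ is continuous across $\gamma_2$, and $\hat G_k$ across $\gamma_1$. Finally,
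\[
s_b^2-\tfrac14=\frac1{c_1},\qquad e^{\J(s)}=e^{c_1s+c_0}\,\frac{s+\frac12}{s-\frac12}.
\]

Let $\Omega$, $\Omega_0$, $\Omega_a$, $\Omega_b$ be the preimages of $U$, $U_0$, $U_a$, $U_b$ under $\J$, viewed in the $t$-plane, and let $\Omega_\infty=\sph\setminus\Gamma$. The four open sets $\Omega_\infty,\Omega_0,\Omega_a,\Omega_b$ cover the sphere. On $\Omega$ we regard $z=\J(s)$ as a holomorphic function of $t$. It is a double covering of $U$, branched at $t_a$ and $t_b$. Its two sheets are exchanged by the holomorphic involution $t\mapsto t^*$ of $\Omega$ for which $t_1(z)^*=t_2(z)$.

\section{Asymptotic analysis for the polynomials of both types}\label{sec:analysis}

From now on $n$ is large, and $K$ denotes constants which do not depend on $n$. We often write $t_j$ for $t_j(z)$. The operator $\dbar$ is taken in the sense of distributions, so that $\dbar\frac1{\pi t}$ is the unit mass at $0$.

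\subsection{Construction of the outer function}

Let
\[
\mathcal C(w)=\frac1{2\pi i}\int_\R\frac{y(x)e^{-nV(x)}}{v(x)-w}\,dx ,
\]
and define $R_\infty$ outside and inside $\Gamma$ by
\begin{equation}\label{defRinf}
R_\infty(t_1)=\frac{y\,e^{-n\gfn_1}}{F_1},\qquad R_\infty(t_2)=\frac{v'\,\mathcal C(v)\,e^{n(\gfn_2-\ell)}}{F_2}.
\end{equation}
By \ref{P4} and $\mathcal C(\bar w)=-\overline{\mathcal C(w)}$, we have $R_\infty(\bar t)=\overline{R_\infty(t)}$.

\begin{lem}\label{lem:outer}
\begin{enumerate}[label=(\alph*)]
\item Outside $\Gamma$, $R_\infty$ is holomorphic, and $R_\infty(\infty)=1$.
\item Inside $\Gamma$, $R_\infty$ is locally integrable and $\dbar R_\infty$ is a measure on the real line. Its variation is the image under $t_2$ of
\[
\frac12\,\Big|R_\infty(t_1(x))\,\frac{F_1(x)t_2'(x)}{F_2(x)}\Big|\,e^{n\Re\phi(x)}dx,\qquad x\in\R\setminus[a,b].
\]
\item $R_\infty(t)\to he^{-n\ell}/(2\pi\kappa)$ as $t\to0$ along the imaginary axis.
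\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \ref{P1}--\ref{P3}. Inside $\Gamma$ we use the coordinate $w=v(z)$. By \ref{P3}, $R_\infty=S(w)\,\mathcal C(w)$, where $S$ is holomorphic off $v([a,b])$ and $S(w)\sim w^{m+1}e^{-n\ell}/(i\kappa)$ at infinity.

The Cauchy transform of an integrable density on $\R$ is locally integrable in the plane, and its $\dbar$-derivative is the measure on $\R$ whose density is $i/2$ times the jump. This property survives multiplication by a holomorphic function, and conformal changes of variable which respect the real line. The jump of $R_\infty$ at $t_2(x)$ has modulus
\[
\big|y\,e^{n(\gfn_2-V-\ell)}/F_2\big|=\big|R_\infty(t_1)F_1/F_2\big|\,e^{n\Re\phi}.
\]
This proves (b) away from $t=0$, that is, away from $w=\infty$.

Since $(v^m-w^m)/(v-w)$ is a polynomial of degree $m-1$ in $v$, \ref{P1} gives
\begin{equation}\label{Cinf}
w^{m+1}\mathcal C(w)=\frac1{2\pi i}\int_\R\frac{v(x)^m\,y(x)\,e^{-nV(x)}}{v(x)/w-1}\,dx .
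\end{equation}
The part of this integral with $|v(x)|\le1$ is holomorphic at $w=\infty$. The rest is the Cauchy transform of an integrable density in the variable $1/w$. Hence (b) holds near $t=0$ as well. If $t\to0$ along the imaginary axis, then $w\to\infty$ with $|w|/|\Im w|$ bounded. By dominated convergence \eqref{Cinf} tends to $ih/(2\pi)$, which gives (c).
\end{proof}

\subsection{Construction of the bulk function}

Put $W_\pm=\pm v'e^{nV}\mathcal C(v)/E$ in $U\cap\C^\pm$. By the Plemelj formula, the boundary values on $U\cap\R$ satisfy
\begin{equation}\label{sum}
W_++W_-=y/E .
\end{equation}
As $y/E$ is holomorphic in $U$, this identity continues both $W_+$ and $W_-$ holomorphically to all of $U$. We have $W_-(z)=\overline{W_+(\bar z)}$. For $z\in U\cap\C^+$, \eqref{defRinf} becomes
\begin{equation}\label{RinfW}
y/E=F_1e^{n\phi/2}R_\infty(t_1),\qquad W_+=F_2e^{-n\phi/2}R_\infty(t_2).
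\end{equation}
We define $R_0$ on $\Omega_0\setminus\Gamma$ by replacing $y/E$ with $W_-$:
\begin{equation}\label{defR0}
W_-=F_1e^{n\phi/2}R_0(t_1),\qquad W_+=F_2e^{-n\phi/2}R_0(t_2),\qquad z\in U_0\cap\C^+,
\end{equation}
and by $R_0(\bar t)=\overline{R_0(t)}$. At $z=x+i0$ with $x\in(a,b)$, the second equation is the complex conjugate of the first, with $R_0(t_2)$ in place of $\overline{R_0(t_1)}$; this follows from \eqref{phibv} and \ref{P4}. Since $t_2=\overline{t_1}$ there, the limits of $R_0$ from the two sides of $\Gamma$ agree. By Morera's theorem, $R_0$ is holomorphic in $\Omega_0$.

\subsection{Construction of the edge functions near $a$ and $b$}

The functions $\Ai_\pm(\xi)=e^{\pm\pi i/3}\Ai(e^{\mp2\pi i/3}\xi)$ solve the Airy equation, their Wronskian is a non-zero constant, and $\Ai_++\Ai_-=\Ai$ \cite[Section 9.2]{DLMF}. Hence there are unique holomorphic functions $\alpha,\beta$ on $U_c$ for which the expression
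\begin{equation}\label{defL}
\mathcal L[\mathcal A]=\eps^n\sqrt\pi\,\Big(\alpha\, n^{\frac16}\mathcal A(n^{\frac23}f_c)-\beta\, n^{-\frac16}\mathcal A'(n^{\frac23}f_c)\Big)
\end{equation}
satisfies the first two of the identities
\begin{equation}\label{WAiry}
W_+=\mathcal L[\Ai_\eps],\qquad W_-=\mathcal L[\Ai_{-\eps}],\qquad y/E=\mathcal L[\Ai].
\end{equation}
The third is their sum. Conjugation exchanges the first two, so $\alpha$ and $\beta$ are real on $\R$. We define $R_c$ by
\begin{equation}\label{defRc}
2f_c^{\frac14}F_1\,R_c(t_1)=\alpha+\beta f_c^{\frac12},\qquad -2\eps if_c^{\frac14}F_2\,R_c(t_2)=\alpha-\beta f_c^{\frac12},\qquad z\in U_c\setminus[a,b].
\end{equation}

The function $R_c$ extends holomorphically to $\Omega_c$. Indeed, $\Omega_c$ is simply connected, and on it $f_c(z(t))$ vanishes only at $t_c$, to second order. So it has a holomorphic square root $\tau$, and we may take $\tau(t_1)=f_c^{1/2}$ and $\tau(t_2)=-f_c^{1/2}$. By \ref{P3} and \ref{P5}, $\tau Q$ is holomorphic and zero-free in $\Omega_c$. It therefore has a holomorphic square root $\Lambda$, with
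\begin{equation}\label{Lambda}
\Lambda(t_1)=f_c^{\frac14}F_1,\qquad \Lambda(t_2)=-\eps if_c^{\frac14}F_2 .
\end{equation}
Here the first formula fixes the sign of $\Lambda$. The sign in the second follows from \ref{P5}, because $\Lambda$ does not vanish at $t_c$ and so has the same sign at the real points on either side. Thus
\begin{equation}\label{RcHol}
R_c=\frac{\alpha+\beta\tau}{2\Lambda},
\end{equation}
which is holomorphic in $\Omega_c$ and satisfies $R_c(\bar t)=\overline{R_c(t)}$.

\subsection{Comparison on the overlaps}

For a function $R$ on a subset of $\Omega$, write $\langle R\rangle(t)=|R(t)|+|R(t^*)|$.

\begin{lem}\label{lem:overlap}
Let $j\ne l$ belong to $\{\infty,0,a,b\}$. On each compact subset of $\Omega_j\cap\Omega_l$,
\[
|R_j-R_l|\le\frac Kn\langle R_l\rangle\qquad\text{almost everywhere.}
\]
\end{lem}

\begin{proof}
By symmetry it suffices to consider the points $t_1(z),t_2(z)$ with $z\in\C^+$. If the inequality holds at both points, then $\langle R_l\rangle\le2\langle R_j\rangle$ for large $n$, so the order of $j$ and $l$ does not matter. On the sets considered, $|F_1|$ and $|F_2|$ are bounded above and below.

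For the pair $\{\infty,0\}$, formulas \eqref{sum}--\eqref{defR0} give
\begin{equation}\label{inf0}
R_\infty(t_1)=R_0(t_1)+\frac{F_2}{F_1}e^{-n\phi}R_0(t_2),\qquad R_\infty(t_2)=R_0(t_2),
\end{equation}
and Lemma \ref{lem:phi}(b) proves the claim.

For the pairs $\{\infty,c\}$ and $\{0,c\}$, put $\xi=n^{2/3}f_c(z)$. Then $|\xi|^{-3/2}=\bigO(n^{-1})$ and $0<\eps\arg\xi<\pi$. By \cite[Section 9.7]{DLMF}, as $\xi\to\infty$,
\begin{equation}\label{Airy}
\mathcal A(\xi)=\frac{\xi^{-\frac14}e^{-\frac23\xi^{3/2}}}{2\sqrt\pi}\big(1+\bigO(|\xi|^{-\frac32})\big),\qquad
\mathcal A'(\xi)=-\frac{\xi^{\frac14}e^{-\frac23\xi^{3/2}}}{2\sqrt\pi}\big(1+\bigO(|\xi|^{-\frac32})\big)
\end{equation}
for $\mathcal A=\Ai$, uniformly in closed subsectors of $|\arg\xi|<\pi$. Rotating $\xi$, we find that \eqref{Airy} also holds for $\mathcal A=\Ai_{-\eps}$ in closed subsectors of $\frac\pi3<\eps\arg\xi\le\pi$, and that for $0\le\eps\arg\xi\le\pi$,
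\begin{equation}\label{Airy2}
\Ai_\eps(\xi)=\eps i\,\frac{\xi^{-\frac14}e^{\frac23\xi^{3/2}}}{2\sqrt\pi}\big(1+\bigO(|\xi|^{-\frac32})\big),\qquad
\Ai_\eps'(\xi)=\eps i\,\frac{\xi^{\frac14}e^{\frac23\xi^{3/2}}}{2\sqrt\pi}\big(1+\bigO(|\xi|^{-\frac32})\big).
\end{equation}
We have $\eps^ne^{\mp\frac23\xi^{3/2}}=e^{\pm n\phi/2}$ by \eqref{deff}, and $|\alpha|+|\beta|\le K\langle R_c\rangle$ by \eqref{defRc}. Substituting in \eqref{defL} and using \eqref{defRc}, we obtain
\begin{align*}
\mathcal L[\Ai_\eps]&=F_2e^{-n\phi/2}\big(R_c(t_2)+\bigO(n^{-1})\langle R_c\rangle\big),\\
\mathcal L[\mathcal A]&=F_1e^{n\phi/2}\big(R_c(t_1)+\bigO(n^{-1})\langle R_c\rangle\big)\qquad\text{whenever \eqref{Airy} applies.}
\end{align*}
On compact subsets of $U_c\setminus[a,b]$, \eqref{Airy} applies to $\Ai$. On compact subsets of $U_c\cap U_0$ it applies to $\Ai_{-\eps}$, because $|\arg f_c|>\frac\pi3$ there by Lemma \ref{lem:phi}(b). In view of \eqref{WAiry}, comparison with \eqref{RinfW} and with \eqref{defR0} proves the claim in the two cases.
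\end{proof}

\subsection{The convergence of $R_j\to1$}

\begin{prop}\label{prop:main}
For $j=0,a,b$ we have $R_j=1+\bigO(n^{-1})$, uniformly on compact subsets of $\Omega_j$. The same holds for $R_\infty$ on compact subsets of the exterior of $\Gamma$ in $\sph$, and for the limit in Lemma \ref{lem:outer}(c).
\end{prop}

\begin{proof}
Fix a smooth partition of unity $\chi_\infty+\chi_0+\chi_a+\chi_b=1$ on $\sph$ with $\supp\chi_j\subset\Omega_j$, and put
\[
H=\sum_j\chi_jR_j,\qquad N=1+\|H-1\| .
\]
Here $\|\cdot\|$ is the $L^1$ norm for the spherical area measure $\sigma$ of total mass $1$. By Lemma \ref{lem:outer}, $N$ is finite for each $n$.

\emph{Step 1: each $R_j$ is close to $H$.} We have $R_j-H=\sum_l\chi_l(R_j-R_l)$. By Lemma \ref{lem:overlap}, $|R_j-H|\le\frac Kn\langle R_j\rangle$ on compact subsets of $\Omega_j\cap\Omega$. Using this at $t$ and at $t^*$ gives $\langle R_j\rangle\le2\langle H\rangle$, and hence $|R_j-H|\le\frac Kn\langle H\rangle$ there. The Jacobian of $t\mapsto t^*$ is locally bounded, and $H=R_\infty$ outside a compact subset of $\Omega$. Therefore
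\begin{equation}\label{L1}
\int_L|R_j-H|\,d\sigma\le\frac{KN}n\qquad\text{for every compact }L\subset\Omega_j .
\end{equation}
If $L$ is one of the compact sets in the proposition, then $R_j$ is holomorphic in a fixed neighborhood of $L$, and the mean value inequality gives
\begin{equation}\label{sup}
\sup_L|R_j-1|\le K\Big(\|H-1\|+\frac Nn\Big)\le KN .
\end{equation}

\emph{Step 2: $H$ is almost holomorphic.} Since $\sum_j\dbar\chi_j=0$, we can write $\dbar H=\nu=\nu_1+\nu_2$ with
\[
\nu_1=\sum_j(R_j-H)\,\dbar\chi_j,\qquad \nu_2=\chi_\infty\,\dbar R_\infty .
\]
The measure $\nu_1$ lives on a fixed compact subset of $\Omega$, and $0,\infty\notin\Omega$. By \eqref{L1}, its total variation is at most $KN/n$.

The measure $\nu_2$ is described by Lemma \ref{lem:outer}(b), where now $x$ is restricted to a fixed closed set $L\subset\R$ disjoint from $[a,b]$. On $L$ we have $|R_\infty(t_1(x))|\le KN$ by \eqref{sup}. By \ref{P2} and \ref{P3}, each of $F_1$, $v'/F_2$, $dt_2/dv$ and $1/t_2$ is bounded on $L$ by a constant times a power of $1+|u|+|v|$. So their product $F_1t_2'/(F_2t_2)$ is bounded by $Ke^{K|x|}$, and Lemma \ref{lem:phi}(c) gives
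\[
\int\frac{d|\nu_2|(t)}{|t|}\le KN\int_Le^{K|x|-n\lambda(1+|x|)}dx\le\frac{KN}n .
\]
Since $\nu$ is supported in a fixed bounded set, altogether
\begin{equation}\label{mass}
\int\Big(1+\frac1{|t|}\Big)\,d|\nu|(t)\le\frac{KN}n .
\end{equation}

\emph{Step 3: $H$ is almost constant.} We have the Cauchy-Pompeiu formula
\begin{equation}\label{CP}
H(t)-1=\frac1\pi\int\frac{d\nu(t')}{t-t'}\qquad\text{almost everywhere},
\end{equation}
because the difference of the two sides is annihilated by $\dbar$, hence entire, and it vanishes at infinity. As $\int|t-t'|^{-1}d\sigma(t)$ is bounded in $t'$, \eqref{mass} and \eqref{CP} yield
\[
\|H-1\|\le\frac Kn\big(1+\|H-1\|\big).
\]
The norm is finite, so $\|H-1\|=\bigO(n^{-1})$ and $N=\bigO(1)$. The uniform estimates now follow from \eqref{sup}.

Finally, let $t\ne0$ be small and purely imaginary. Then $H(t)=R_\infty(t)$, and \eqref{CP} holds at $t$ by continuity. Moreover $|t-t'|\ge|t'|/2$ on the support of $\nu$, since $\nu_2$ lives on $\R$. By \eqref{mass}, $|R_\infty(t)-1|\le K/n$, which proves the last assertion.
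\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Let $\delta<\eta$. Then $B_\delta$, $C_\delta$, $D_\delta$ are compact subsets of $U_0$, $U_a$, $U_b$ respectively. The set $t_1(A_\delta)$, with $\Im z<\pi$ for type I, lies in a compact subset of the exterior of $\Gamma$. So Proposition \ref{prop:main} applies in each region.

\paragraph{Outside region}
By \eqref{defRinf}, $y=R_\infty(t_1)F_1e^{n\gfn_1}$. This proves (a).

\paragraph{Bulk region}
By \eqref{sum} and \eqref{defR0},
\[
y=R_0(t_1)F_1e^{n\gfn_1}+R_0(t_2)F_2e^{n(V-\gfn_2+\ell)} .
\]
On the real line the two terms are complex conjugate, and $\Im\gfn_1(x)=\pi\mu([x,b])$. This proves (b).

\paragraph{Edge regions}
Solving \eqref{defRc} for $\alpha$ and $\beta$ gives
\[
\alpha=f_c^{\frac14}\big(F_1R_c(t_1)-\eps iF_2R_c(t_2)\big),\qquad
\beta=f_c^{-\frac14}\big(F_1R_c(t_1)+\eps iF_2R_c(t_2)\big).
\]
So the identity $y/E=\mathcal L[\Ai]$ is \eqref{edge}, with $\rho_j=R_c(t_j)$.

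The holomorphic functions $\alpha$ and $\beta$ are $\bigO(1)$ on a fixed circle around $c$. Hence they and their derivatives are $\bigO(1)$ near $c$. By \eqref{RcHol}, $\alpha(c)=2\Lambda(t_c)(1+\bigO(n^{-1}))$. For $z$ as in \eqref{scaling} we have $n^{2/3}f_c(z)=\zeta+\bigO(n^{-2/3})$, and therefore
\[
y/E=\eps^n\,2\sqrt\pi\,\Lambda(t_c)\,n^{\frac16}\big(\Ai(\zeta)+\bigO(n^{-\frac13})\big).
\]
It remains to compute $\Lambda(t_c)=\lim_{z\to c}f_c^{1/4}F_1$, whose sign is $\eps^k$ by \ref{P5}. Since $|\J''(s_c)|=2s_bc_1^2$, we have $|z-c|\sim s_bc_1^2|s-s_c|^2$ as $s\to s_c$, and so
\[
|f_c(z)|^{\frac14}\,|s^2-s_b^2|^{-\frac12}\to(c_1/2)^{\frac12}\,s_b^{-\frac14}\,|f_c'(c)|^{\frac14}.
\]
Using $|s_c-\frac12|=s_b-\frac\eps2$ and $s_b^2-\frac14=1/c_1$ in \eqref{defG}, we get $\Lambda(t_c)=\eps^k2^{-1/2}s_b^{-1/4}\omega_c|f_c'(c)|^{1/4}$ for both types. This proves \eqref{scaling}.

\paragraph{The constant $h^{(n)}_{n+k}$}
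By Lemma \ref{lem:outer}(c) and Proposition \ref{prop:main}, $he^{-n\ell}/(2\pi\kappa)=1+\bigO(n^{-1})$. This proves (d) and completes the proof. \qed

\appendix

\section{Proofs of two technical results}

\subsection{Proof of Proposition \ref{prop:J}}

We describe $D$ as Biane \cite{Bi} does for free convolution with a semicircle law. From $\J(s)=c_1s+c_0+\int_{-1/2}^{1/2}\frac{dr}{s-r}$ we get
\begin{equation}\label{ImJ}
\Im\J(s)=(c_1-\theta(s))\,\Im s,\qquad \theta(s)=\int_{-1/2}^{1/2}\frac{dr}{|s-r|^2}.
\end{equation}
Let $D=\{\theta>c_1\}$. On $\R$, $\theta$ is infinite on $[-\frac12,\frac12]$ and equals $(s^2-\frac14)^{-1}$ elsewhere, so $D\cap\R=(s_a,s_b)$. On each vertical line, $\theta$ decreases strictly to $0$ as $|\Im s|$ grows. Hence $D$ is bounded by a continuous graph $\gamma_1$ over $[s_a,s_b]$ and by its mirror image. The derivative $\J'(s)=c_1-(s^2-\frac14)^{-1}$ vanishes only at $s_a$ and $s_b$, simply. So $\gamma_1$ is an analytic arc, along which $\J$ is real and strictly monotone. This proves (a).

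The function $\J$ is meromorphic in $\sph\setminus\overline D$, and $e^{\J}$ is meromorphic in $D$. Each has exactly one pole, which is simple, and they map $\partial D$ into the segments $[a,b]$ and $[e^a,e^b]$ respectively. By the argument principle, each of them takes every value outside its segment exactly once.

Neither takes a value in its segment. For non-real $s$ this follows from \eqref{ImJ}, which also gives the statements on signs. Here we use that $|\Im\J|<\pi$ in $D\setminus\R$, because $\theta(s)|\Im s|$ is the angle under which $[-\frac12,\frac12]$ is seen from $s$. For real $s$, the sign of $\J'$ shows that $\J<a$ on $(-\infty,-\frac12)\setminus\{s_a\}$ and $\J>b$ on $(\frac12,\infty)\setminus\{s_b\}$, while $e^{\J}\le0$ on $[-\frac12,\frac12)$. This proves (b) and (c).

\subsection{Proof of Lemma \ref{lem:phi}}

By \eqref{phibv}, the bounded function $\phi^2$ has no jump near $b$, so it is holomorphic there. As $x\to b$ from the left, (i) shows that $\phi^2=-4\pi^2\mu([x,b])^2$ is asymptotic to a positive multiple of $(x-b)^3$. Hence $\frac9{16}\phi^2=f_b^3$, where $f_b$ is conformal near $b$, real on $\R$, and satisfies $f_b(b)=0$, $f_b'(b)>0$. Since $\phi<0$ to the right of $b$, we get $\phi=-\frac43f_b^{3/2}$. Near $a$ the same argument applies to the function equal to $\phi\mp2\pi i$ in $\C^\pm$. This function is negative to the left of $a$, and has the boundary values $\mp2\pi i\mu([a,x])$ to the right. This proves (a).

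At non-real points of $U_0$ close to $c$ we have $|\arg(\eps(z-c))|>\frac{3\pi}4$. Hence $\frac\pi2<|\arg f_c|<\pi$ there, and $\Re\phi>0$ by \eqref{deff}. By \eqref{phibv} and the reflection principle, $\phi$ continues holomorphically from $\C^+$ across $(a,b)$. On this interval $\Re\phi=0$, and the derivative of $\Re\phi$ in the upward direction is $2\pi\psi>0$. By compactness and symmetry, (b) holds once $\eta$ is small.

Finally, $\Re\phi$ is continuous and negative on $\R\setminus[a,b]$ by (ii), and $\Re\phi(x)/(1+|x|)\to-\infty$ as $x\to\pm\infty$ by \eqref{growth}. This proves (c).

\end{document}
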